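\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dimvec}{\underline{\dim}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\title{Tree modules in moduli spaces of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every non-empty moduli space of semistable representations of a quiver contains a direct sum of stable tree modules, for an arbitrary stability parameter. In particular, if stability and semistability coincide, the moduli space contains a tree module. The proof combines torus localization with variation of the stability parameter. As an application, we reduce Ringel's tree module conjecture to roots for which no indecomposable representation is semistable for a non-trivial parameter. The conjecture itself is not settled here.
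\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation of a quiver $Q$ is called a \emph{tree module} if, in suitable bases, the non-zero entries of its matrices form a tree on the set of basis vectors. These are the sparsest matrices by which an indecomposable representation can be given, and all their entries can be scaled to $0$ or $1$. Ringel showed that exceptional representations are tree modules (\cite{ringel}). His tree module conjecture predicts that every positive root is the dimension vector of an indecomposable tree module. Weist proved this for imaginary Schur roots (\cite{weist-tree}).

The geometric approach to classification is through King's moduli spaces $M^\theta(Q,d)$ of semistable representations of dimension vector $d$ (\cite{king}). These depend on a stability parameter $\theta\in\R^{Q_0}$, and they change as $\theta$ crosses a wall. When $Q$ has no oriented cycles and all semistable representations are stable, $M^\theta(Q,d)$ is expected to have a decomposition into affine cells (cf. \cite{reineke}). In the cellular normal forms of Kinser and Weist (\cite{kinserweist}), the cells are centered at tree modules.

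In this paper, we address the question whether a given moduli space contains a tree module at all. An indecomposable tree module of dimension vector $d$ need not be semistable for a prescribed $\theta$, so the above results do not answer it. Torus localization (\cite{weist-loc}) reduces the question to quivers whose underlying graph is a tree, but for such quivers the torus acts trivially on the moduli space. Our main theorem is the following. Throughout, $k$ is an algebraically closed field of any characteristic, and quivers may have loops and oriented cycles.

\begin{thmx} (cf. Theorem \ref{T:main})
Let $Q$ be a finite quiver, $d$ a dimension vector, and $\theta\in\R^{Q_0}$. If there is a $\theta$-semistable representation of dimension vector $d$, then there is one which is a direct sum of $\theta$-stable tree modules. In particular, if $M^\theta(Q,d)$ is non-empty and consists of stable points, then it contains a tree module.
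\end{thmx}

In the presence of strictly semistable representations, the stable locus may be non-empty without containing a tree module (Example \ref{E:kronecker}). Thus direct sums cannot be avoided in general.

The proof is an induction which alternates between two steps. If the underlying graph of $Q$ has a cycle, we pass to a covering. If it is a tree, we move $\theta$ to the first wall. On this wall the induction hypothesis provides a direct sum of smaller stable tree modules. We glue these along a stable tree module of their local quiver, and the result is stable on the side of the wall from which we came.

Theorem A allows us to replace the stable factors of any semistable representation by tree modules. This has the following consequence for Ringel's conjecture. We write $|d|=\sum_i d_i$.

\begin{thmx} (cf. Theorem \ref{T:reduction}, Corollary \ref{C:schur})
Let $d$ be the dimension vector of an indecomposable $\theta$-semistable representation of $Q$.
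\begin{enumerate}
\item Suppose that $\theta$ does not vanish identically on the support of $d$. Then there are a quiver $Q'$ and a positive root $m$ of $Q'$, with $|m|<|d|$, such that every indecomposable tree module of dimension vector $m$ yields an indecomposable $\theta$-semistable tree module of dimension vector $d$.
\item If there is a $\theta$-stable representation of dimension vector $d$, then there is an indecomposable $\theta$-semistable tree module of dimension vector $d$.
\end{enumerate}
\end{thmx}

We end this introduction by describing the origin of the tools and the limits of the results. Gluing tree modules along extension classes given by matrix units is due to Ringel (\cite{ringel}), and was developed further by Weist (\cite{weist-tree}, \cite{weist-rec}). Local quivers of moduli spaces were studied by Adriaenssens and Le Bruyn (\cite{alb}), and the description of torus fixed points by coverings is due to Weist (\cite{weist-loc}). We include proofs of the versions we need. Our results prove neither the existence of cell decompositions nor Ringel's conjecture. In particular, Theorem B says nothing about a root all of whose indecomposable representations are unstable for every non-trivial parameter.

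\section{Quiver representations}

\subsection{Basic notions}

Let $Q=(Q_0,Q_1)$ be a finite quiver. Its representations of dimension vector $d$ are parametrized by an affine space $R_d(Q)$, on which $G_d=\prod_i \mathrm{GL}(d_i)$ acts by base change. The support of $d$ is the full subquiver on the vertices $i$ with $d_i\neq0$. For representations $M$ and $N$ there is an exact sequence
\begin{align}\label{E:ext}
0\to\Hom(M,N)\to\bigoplus_{i\in Q_0}\Hom_k(M_i,N_i)\to\bigoplus_{a:i\to j}\Hom_k(M_i,N_j)\to\Ext^1(M,N)\to0,
\end{align}
and all higher extension groups vanish. The Euler form $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ depends only on the dimension vectors. We set $(d,e)=\langle d,e\rangle+\langle e,d\rangle$.

\begin{definition}
Choose a basis of each $M_i$. The \emph{coefficient quiver} of $M$ has the basis vectors as vertices, and one arrow for each non-zero entry of each matrix $M_a$. We call $M$ a \emph{tree module} if the coefficient quiver is a tree for some choice of bases.
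\end{definition}

A direct sum of tree modules is nilpotent, that is, all sufficiently long paths act as zero.

\subsection{Stability conditions}

For $\theta\in\R^{Q_0}$ put $\theta(M)=\sum_i\theta_i\dim M_i$. A representation $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(U)\leq0$ for all subrepresentations $U$. It is \emph{$\theta$-stable} if moreover $M\neq0$ and $\theta(U)<0$ for $0\neq U\neq M$.

We use the following facts from \cite{king}.
\begin{enumerate}
\item The $\theta$-semistable representations form an abelian subcategory which is closed under extensions. Its simple objects are the $\theta$-stable representations.
\item Stability and semistability are open conditions on $R_d(Q)$.
\item The semistable locus has a good quotient $M^\theta(Q,d)$, which is projective over $\mathrm{Spec}\,k[R_d(Q)]^{G_d}$. Its closed points correspond to the isomorphism classes of direct sums of stable representations.
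\end{enumerate}
These apply to real parameters as well, since only the signs of the finitely many numbers $\theta(e)$ with $0\leq e\leq d$ matter.

Let $d^\perp=\{\theta\mid\theta(d)=0\}$. Let $W(d)\subset d^\perp$ be the set of parameters for which some representation of dimension vector $d$ is semistable but not stable.

\begin{lemma}\label{L:walls}
The set $W(d)$ is closed. The semistable locus in $R_d(Q)$ is constant on each connected subset of $d^\perp\setminus W(d)$.
\end{lemma}

\begin{proof}
Let $M\in R_d(Q)$, and let $S(M)$ be the set of dimension vectors of its non-zero proper subrepresentations. Then $M$ is semistable but not stable exactly if $\theta\leq0$ on $S(M)$ and $\theta$ vanishes at some element of $S(M)$. This is a closed condition on $\theta$, and only finitely many sets $S(M)$ occur. Hence $W(d)$ is closed.

The parameters for which $M$ is stable form an open set, and those for which it is semistable form a closed set. Outside of $W(d)$ these two sets agree, which proves the second assertion.
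\end{proof}

\section{The gluing functor}\label{S:gluing}

\subsection{The functor}

Fix a parameter $\sigma$ and pairwise non-isomorphic $\sigma$-stable representations $T_1,\ldots,T_s$. Then $\Hom(T_p,T_q)$ is $k$ for $p=q$ and zero otherwise. Choose bases for the $T_p$, with a tree as coefficient quiver whenever $T_p$ is a tree module.

By \eqref{E:ext}, we can choose a basis of each space $\Ext^1(T_p,T_q)$ consisting of classes of matrix units. The \emph{local quiver} $Q'$ has the vertices $1,\ldots,s$, and one arrow $b:p\to q$ for each element of this basis. We denote the corresponding matrix unit by $\varepsilon_b$, and the arrow of $Q$ to which it belongs by $a(b)$.

\begin{definition}
For a representation $N$ of $Q'$, define a representation $\Phi(N)$ of $Q$ by
$$\Phi(N)_i=\bigoplus_p N_p\otimes(T_p)_i,\qquad
\Phi(N)_a=\sum_p \mathrm{id}\otimes(T_p)_a+\sum_{a(b)=a}N_b\otimes\varepsilon_b.$$
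\end{definition}

The functor $\Phi$ is exact and faithful. It maps the dimension vector $m$ to $\sum_p m_p\dimvec T_p$, and this map respects the Euler forms. If $N$ is nilpotent, then $\Phi(N)$ is an iterated extension of the $T_p$, and hence $\sigma$-semistable.

\begin{lemma}\label{L:tree}
If $N$ and all the $T_p$ are tree modules, then $\Phi(N)$ is a tree module.
\end{lemma}

\begin{proof}
Use the tensor product bases. The coefficient quiver of $\Phi(N)$ arises from that of $N$ as follows. Each vertex lying over $p$ is replaced by the coefficient quiver of $T_p$, and each arrow is replaced by a single arrow between the two corresponding trees. The result is a tree.
\end{proof}

\begin{lemma}\label{L:dominant}
Let $d=\sum_p m_p\dimvec T_p$. Every non-empty $G_d$-invariant open subset of $R_d(Q)$ contains a representation $\Phi(N)$ with $\dimvec N=m$.
\end{lemma}

\begin{proof}
Consider the morphism
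$$G_d\times R_m(Q')\to R_d(Q),\qquad (g,N)\mapsto g\cdot\Phi(N),$$
and put $T=\Phi(0)=\bigoplus_p T_p^{m_p}$. Its differential at $(1,0)$ maps the Lie algebra of $G_d$ onto the image of the middle map of \eqref{E:ext} for the pair $(T,T)$. By the choice of the $\varepsilon_b$, it maps $R_m(Q')$ onto a complement of this image. Thus the morphism is smooth at $(1,0)$, and in particular dominant.
\end{proof}

\subsection{Subrepresentations under gluing}

\begin{proposition}\label{P:sub}
Let $N$ be a nilpotent representation of $Q'$.
\begin{enumerate}
\item Every subrepresentation $U\subset\Phi(N)$ with $\sigma(U)=0$ equals $\Phi(N')$ for a subrepresentation $N'\subset N$.
\item If $N$ is indecomposable, so is $\Phi(N)$.
\end{enumerate}
Moreover, every iterated extension of the $T_p$ is isomorphic to $\Phi(N)$ for some nilpotent $N$.
\end{proposition}

\begin{proof}
Let $N^0\subset N$ consist of the vectors which are killed by all arrows. It is non-zero if $N$ is. We first show, by induction on the dimension of $N$, that every morphism $T_p\to\Phi(N)$ has the form $v\otimes\mathrm{id}$ with $v\in N^0_p$.

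By induction, the composition with $\Phi(N)\to\Phi(N/N^0)$ is given by the class of a vector $v\in N_p$ such that $N_b(v)\in N^0$ for all arrows $b$ starting in $p$. The obstruction to lifting this composition is the class of
$$\sum_{b:p\to q}N_b(v)\otimes\varepsilon_b\quad\text{in}\quad\Ext^1(T_p,\Phi(N^0))=\bigoplus_q N^0_q\otimes\Ext^1(T_p,T_q).$$
This class vanishes, and the classes of the $\varepsilon_b$ are linearly independent. Hence $v\in N^0$, and the composition is zero. So the morphism has its image in $\Phi(N^0)=\bigoplus_q N^0_q\otimes T_q$, and the claim follows.

For (1), we may assume that $U\neq0$. Then $U$ is a subobject of $\Phi(N)$ in the category of $\sigma$-semistable representations, so it contains a copy of some $T_p$. By the claim, this copy is $\Phi(kv)$ for some $v\in N^0_p$. We conclude by induction, applied to $U/\Phi(kv)\subset\Phi(N/kv)$.

For (2), suppose that $\Phi(N)=U'\oplus U''$. Then $\sigma$ vanishes on both summands. By (1) we have $U'=\Phi(N')$ and $U''=\Phi(N'')$, and so $N=N'\oplus N''$.

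Finally, since $\Ext^1(T_p,-)$ is right exact, induction on the length of $N$ shows that every class in $\Ext^1(T_p,\Phi(N))$ is represented by a sum $\sum_{b:p\to q}v_b\otimes\varepsilon_b$ with $v_b\in N_q$. The corresponding extension is $\Phi(N^+)$, where $N^+$ arises from $N$ by adding a basis vector at $p$ which each $b$ maps to $v_b$. The last assertion follows by induction.
\end{proof}

\section{Coverings}

Fix an arrow $a$ of $Q$. Let $\widetilde Q$ be the quiver with vertex set $Q_0\times\Z$ and, for each $n\in\Z$, the following arrows. An arrow $b:i\to j$ other than $a$ lifts to $(i,n)\to(j,n)$, and the arrow $a:i\to j$ lifts to $(i,n)\to(j,n+1)$.

A finite-dimensional representation $\widetilde M$ of $\widetilde Q$ defines a representation $\pi(\widetilde M)$ of $Q$, with $\pi(\widetilde M)_i=\bigoplus_n\widetilde M_{(i,n)}$. It has the same coefficient quiver. We lift a parameter $\theta$ to $\widetilde Q$ by setting $\theta_{(i,n)}=\theta_i$.

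\begin{proposition}\label{P:cover}
\begin{enumerate}
\item A representation $\widetilde M$ is $\theta$-semistable if and only if $\pi(\widetilde M)$ is.
\item If $M^\theta(Q,d)\neq\emptyset$ and $\theta\notin W(d)$, then some $\pi(\widetilde M)$ is $\theta$-stable of dimension vector $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t\in\Gm$, let $t*M$ denote the representation obtained from $M$ by multiplying $M_a$ by $t$. It has the same subrepresentations as $M$.

(1) If $M=\pi(\widetilde M)$ is semistable, so is $\widetilde M$. Conversely, let $\widetilde M$ be semistable. Since
$$\theta(U+U')+\theta(U\cap U')=\theta(U)+\theta(U'),$$
there is a unique largest subrepresentation $U\subset M$ on which $\theta$ attains its maximum. The linear map which acts by $t^n$ in degree $n$ is an isomorphism $M\to t*M$, and therefore preserves $U$. Thus $U$ is graded, and $\theta(U)\leq0$.

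(2) Let $M'$ be stable. The morphism $t\mapsto t*M'$ extends to a morphism $\mathbb{A}^1\to R_d(Q)$. Since $M^\theta(Q,d)$ is proper over the affine quotient, the $\Gm$-orbit of $M'$ has a limit in $M^\theta(Q,d)$ for $t\to0$. This limit is a fixed point. It is represented by a stable representation $M$ such that $t*M\simeq M$ for all $t$.

Consider the reduced closed subgroup
$$H=\{(g,t)\in G_d\times\Gm\mid g\cdot M=t*M\}.$$
The projection $\tau:H\to\Gm$ is surjective, and its kernel on $k$-points is $\mathrm{Aut}(M)=k^*$. Hence $H$ is connected and solvable, and it has no non-trivial unipotent elements. So $H$ is a torus.

Decompose the spaces $M_i$ into weight spaces for $H$. The map $M_a$ shifts weights by $\tau$, and all other arrows preserve them. As $M$ is indecomposable, the weights lie in a single coset $\chi+\Z\tau$. We let $\widetilde M_{(i,n)}$ be the subspace of $M_i$ of weight $\chi+n\tau$.
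\end{proof}

\section{Variation of stability conditions}

We can now prove the main theorem.

\begin{theorem}\label{T:main}
If $M^\theta(Q,d)\neq\emptyset$, then there is a direct sum of $\theta$-stable tree modules of dimension vector $d$.
\end{theorem}

\begin{proof}
We replace $Q$ by the support of $d$. We argue for all quivers and parameters at once, by induction on the triple
$$\bigl(|d|,\ |d|-|Q_0|,\ |Q_1|\bigr)$$
of non-negative integers, ordered lexicographically. If $|d|=1$, we take the representation in which all arrows act as zero. So let $|d|>1$.

\medskip
\emph{Case 1: $\theta\in W(d)$.} Some semistable representation has at least two stable factors. We apply the induction hypothesis to the dimension vectors of these factors and take the direct sum.

\medskip
From now on we assume that $\theta\notin W(d)$. Then every semistable representation of dimension vector $d$ is stable, and in particular indecomposable. It follows that $Q$ is connected.

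\medskip
\emph{Case 2: the underlying graph of $Q$ has a cycle.} Here a loop, or a pair of edges with the same end points, counts as a cycle. Choose a cycle without repeated edges and an arrow $a$ on it. Let $\widetilde M$ be as in Proposition \ref{P:cover}(2), with dimension vector $\widetilde d$. It is semistable.

We have $|\widetilde d|=|d|$, and the support of $\widetilde d$ has at least $|Q_0|$ vertices. If it has exactly $|Q_0|$ vertices, then each arrow of $Q$ has at most one lift in this support. The chosen cycle passes through $a$ exactly once, so it does not lift to a cycle. Hence one of its arrows has no lift in the support. In either case the triple decreases.

By induction there is a direct sum $\widetilde N$ of stable tree modules of dimension vector $\widetilde d$. By Proposition \ref{P:cover}(1), the representation $\pi(\widetilde N)$ is semistable, and hence stable. Therefore $\widetilde N$ has only one summand, and $\pi(\widetilde N)$ is a stable tree module.

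\medskip
\emph{Case 3: the underlying graph of $Q$ is a tree.} If $|Q_0|\leq2$, the only indecomposable representation of total dimension greater than one is $k\xrightarrow{1}k$, which is a tree module. So let $|Q_0|\geq3$, that is, $\dim d^\perp\geq2$.

Let $M$ be $\theta$-stable. Since $Q$ has no oriented cycles, $M$ has a non-zero proper subrepresentation $V$, and $\theta(V)<0$. Thus $\eta(V)>0$ defines a non-empty open half space of parameters $\eta\in d^\perp$. Choose $\eta$ in this half space and linearly independent of $\theta$, and put
$$\theta_t=(1-t)\theta+t\eta,\qquad 0\leq t\leq1.$$
All $\theta_t$ are non-zero, and $M$ is not $\theta_1$-semistable. By Lemma \ref{L:walls} there is a smallest $t_0$ such that $\sigma=\theta_{t_0}$ lies in $W(d)$. We have $t_0>0$, and the semistable locus is the same for all $t<t_0$.

By Case 1, applied to $\sigma$, there are pairwise non-isomorphic $\sigma$-stable tree modules $T_1,\ldots,T_s$ and positive integers $m_p$ such that
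$$d=\sum_p m_p\dimvec T_p.$$
If all the $T_p$ were one-dimensional, then $\sigma$ would vanish at every vertex of $Q$. Hence $|m|<|d|$. Let $Q'$ and $\Phi$ be as in Section \ref{S:gluing}, and define a parameter for $Q'$ by $\theta'_p=\theta(T_p)$. Then
$$\theta(\Phi(N))=\theta'(N)$$
for every representation $N$ of $Q'$.

By Lemma \ref{L:dominant}, some $\Phi(N)$ with $\dimvec N=m$ is $\theta$-stable. Since $\Phi$ is exact, this $N$ is $\theta'$-semistable. The induction hypothesis therefore provides a direct sum of $\theta'$-stable tree modules of dimension vector $m$, which we again call $N$. It is nilpotent, so $\Phi(N)$ is $\sigma$-semistable.

Let $U\subset\Phi(N)$ be a subrepresentation. Either $\sigma(U)<0$, or $\sigma(U)=0$. In the second case, Proposition \ref{P:sub} gives $U=\Phi(N')$ with $N'\subset N$, and so $\theta(U)=\theta'(N')\leq0$. There are only finitely many possible dimension vectors for $U$. Hence $\Phi(N)$ is $(\sigma+\epsilon\theta)$-semistable for small $\epsilon>0$.

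The parameter $\sigma+\epsilon\theta$ is a positive multiple of $\theta_t$ for $t=t_0/(1+\epsilon)<t_0$. Thus $\Phi(N)$ is $\theta$-semistable, and hence $\theta$-stable. In particular $N$ has only one summand, and $\Phi(N)$ is a tree module by Lemma \ref{L:tree}.
\end{proof}

\begin{example}\label{E:kronecker}
Consider the Kronecker quiver with three arrows $1\to2$, with $d=(2,2)$ and $\theta=(1,-1)$. The triple of matrices $(1,A,B)$ is stable if $A$ and $B$ have no common eigenvector. The coefficient quiver of a tree module of dimension vector $d$ is a path with four vertices, one end of which lies over the vertex $1$. This end and its neighbor span a subrepresentation of dimension vector $(1,1)$. So no tree module is stable.
\end{example}

\section{Indecomposable tree modules}

Let $\alpha_i$ denote the standard basis vectors of $\Z^{Q_0}$. The Weyl group is generated by the reflections $d\mapsto d-(d,\alpha_i)\alpha_i$ at the vertices $i$ without loops. The \emph{fundamental region} consists of the non-zero dimension vectors $d$ with connected support such that $(d,\alpha_i)\leq0$ for all $i$. A \emph{positive root} is a dimension vector which lies in the Weyl group orbit of an element of the fundamental region, or of some $\alpha_i$ where $i$ has no loops. By Kac's theorem (\cite{kac1}, \cite{kac2}), the positive roots are exactly the dimension vectors of indecomposable representations.

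\begin{theorem}\label{T:reduction}
Let $X$ be an indecomposable $\theta$-semistable representation of dimension vector $d$. Suppose that $\theta$ does not vanish identically on the support of $d$. Then there are pairwise non-isomorphic $\theta$-stable tree modules $T_p$ and a positive root $m$ of their local quiver $Q'$ such that
$$d=\sum_p m_p\dimvec T_p\qquad\text{and}\qquad|m|<|d|.$$
If $N$ is an indecomposable tree module of dimension vector $m$, then $\Phi(N)$ is an indecomposable $\theta$-semistable tree module of dimension vector $d$.
\end{theorem}

\begin{proof}
Let $M_u$ be the distinct stable factors of $X$, with multiplicities $n_u$ and local quiver $Q''$. By the last assertion of Proposition \ref{P:sub}, applied to the $M_u$, the representation $X$ is glued from a representation of $Q''$ of dimension vector $n$. That representation is indecomposable, so $n$ is a positive root of $Q''$.

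By Theorem \ref{T:main} we can write
$$\dimvec M_u=\sum_p f_{up}\dimvec T_p,\qquad f_{up}\in\Z_{\geq0},$$
with pairwise non-isomorphic $\theta$-stable tree modules $T_p$. Define a linear map $\iota:\Z^{Q''_0}\to\Z^{Q'_0}$ by $\iota(\alpha_u)=\sum_p f_{up}\alpha_p$. It respects the Euler forms, because both are pulled back from $Q$. It has the following properties.
\begin{enumerate}
\item[(a)] The support of $\iota(\alpha_u)$ is connected. Indeed, by Lemma \ref{L:dominant} there is an $N$ of this dimension vector for which $\Phi(N)$ is stable, so that $N$ is indecomposable.
\item[(b)] If $u$ has no loops, then $\iota(\alpha_u)=\alpha_{p(u)}$ for a vertex $p(u)$ without loops. Indeed, $\Ext^1(M_u,M_u)=0$, so the orbit of $M_u$ is dense and its moduli space is a point. Hence $\bigoplus_p T_p^{f_{up}}\simeq M_u$.
\item[(c)] We have $(\iota(\alpha_u),\alpha_p)\leq0$, unless $u$ has no loops and $p=p(u)$. Indeed, if $M_u\not\simeq T_p$, there are no non-zero morphisms between them. If $M_u\simeq T_p$, the number in question is $2-2\dim\Ext^1(M_u,M_u)$.
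\end{enumerate}

We claim that $\iota$ maps positive roots to positive roots. By (b), it intertwines the reflections at $u$ and $p(u)$, and the claim holds for the $\alpha_u$ without loops. So it suffices to show that $\iota$ preserves the fundamental region.

Let $e$ lie in the fundamental region of $Q''$. If $p=p(u)$ for some $u$, then $(\iota(e),\alpha_p)=(e,\alpha_u)\leq0$. For all other $p$ the same inequality follows from (c). If $u\neq v$ are adjacent in $Q''$, then $(\iota(\alpha_u),\iota(\alpha_v))<0$, so the supports of these two vectors meet or are adjacent. Together with (a), this shows that $\iota(e)$ has connected support. This proves the claim.

Put $m=\iota(n)$. If all the $T_p$ occurring in $m$ were one-dimensional, then $\theta$ would vanish on the support of $d$. Hence $|m|<|d|$. The last assertion follows from Lemma \ref{L:tree} and Proposition \ref{P:sub}.
\end{proof}

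Thus, if $d$ is a counterexample to Ringel's conjecture with $|d|$ minimal among all finite quivers, then every indecomposable representation of dimension vector $d$ is unstable for every parameter which is non-trivial on the support of $d$. For stable dimension vectors, the reduction can be iterated to the end.

\begin{corollary}\label{C:schur}
If there is a $\theta$-stable representation of dimension vector $d$, then there is an indecomposable $\theta$-semistable tree module of dimension vector $d$.
\end{corollary}

\begin{proof}
We replace $Q$ by the support of $d$ and use induction on $|d|$.

Suppose first that $\theta\neq0$, and let $Q'$ and $m$ be as in Theorem \ref{T:reduction}. By Lemma \ref{L:dominant}, some $\Phi(N)$ with $\dimvec N=m$ is $\theta$-stable. Since $\theta$ vanishes on $\Phi(N')$ for every $N'\subset N$, the representation $N$ is simple, that is, stable for the zero parameter. By induction there is an indecomposable tree module of dimension vector $m$, and Theorem \ref{T:reduction} applies.

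Now let $\theta=0$. Then there is a simple representation of dimension vector $d$, and it is stable for every parameter in $d^\perp$. If $|Q_0|\geq2$, we apply the first case to a non-zero such parameter. If $|Q_0|=1$, then either $|d|=1$ or $Q$ has a loop. In the latter case, we let one loop act by a single nilpotent Jordan block and the other loops by zero.
\end{proof}

\begin{thebibliography}{KW19}

\bibitem[AL03]{alb}
Adriaenssens, J.; Le Bruyn, L.,
\textit{Local quivers and stable representations},
Comm. Algebra \textbf{31} (2003).

\bibitem[Ka80]{kac1}
Kac, V. G.,
\textit{Infinite root systems, representations of graphs and invariant theory},
Invent. Math. \textbf{56} (1980), 57--92.

\bibitem[Ka83]{kac2}
Kac, V. G.,
\textit{Root systems, representations of quivers and invariant theory},
Invariant theory (Montecatini, 1982), Lecture Notes in Math. \textbf{996}, Springer, 1983, 74--108.

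\bibitem[Ki94]{king}
King, A. D.,
\textit{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[KW19]{kinserweist}
Kinser, R.; Weist, T.,
\textit{Tree normal forms for quiver representations},
Doc. Math. \textbf{24} (2019).

\bibitem[Re08]{reineke}
Reineke, M.,
\textit{Moduli of representations of quivers},
Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008, 589--637.

\bibitem[Ri98]{ringel}
Ringel, C. M.,
\textit{Exceptional modules are tree modules},
Linear Algebra Appl. \textbf{275/276} (1998), 471--493.

\bibitem[W12]{weist-tree}
Weist, T.,
\textit{Tree modules},
Bull. Lond. Math. Soc. \textbf{44} (2012).

\bibitem[W13]{weist-loc}
Weist, T.,
\textit{Localization in quiver moduli spaces},
Represent. Theory \textbf{17} (2013).

\bibitem[W15]{weist-rec}
Weist, T.,
\textit{On the recursive construction of indecomposable quiver representations},
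J. Algebra \textbf{443} (2015).

\end{thebibliography}

\end{document}
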